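# Optimal Seiberg–Witten dualities of non-commutative gauge theories and their classification by brane charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the gauge field generated by a duality between two non-commutative gauge models must grow at infinity. For finite stacks of flat branes on a common world-volume, a duality with a smooth bounded gauge field exists exactly when all brane charge densities agree. If the net numbers of branes agree but some other charge does not, the optimal growth is $|x|^{1/(2k+1)}$, where $2k$ is the lowest brane dimension whose densities differ. The optimal growth is also found in all remaining cases, including a change of dimension.

## 1 Introduction

Non-commutative Yang–Mills theories describe D-branes in a constant $B$-field [1], and they appear when the IKKT matrix model [2] is expanded around its flat solutions. Since there are many such solutions, gauge theories which look quite different can be written in terms of the same operators.

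Kiritsis and Sochichiu [3], building on [4], turned this observation into a duality. A unitary identification of the Hilbert spaces of two backgrounds gives a Seiberg–Witten map which may change the non-commutativity parameter, the gauge group and even the dimension. On gauge fields the map has an inhomogeneous term. This term is linear in the coordinates for the infinitesimal map of [3], and it is not estimated there in the other cases. Its size matters, because a field theory comes with conditions at infinity which a duality should respect.

Several results bear on this question. Gross and Nekrasov [5] observed that the rank of the gauge group on the plane is an index and argued that it is superselected. Superselection of $\theta$ is discussed in [6]. Haagerup and Rørdam [7] proved that a Heisenberg pair of infinite multiplicity is a bounded perturbation of a commuting pair, while a pair of finite multiplicity is not. Gao [8] and Gerhold and Shalit [9] showed, in higher dimensions as well, that at infinite multiplicity a bounded perturbation can change $\theta$ arbitrarily. These constructions do not apply to gauge groups of finite rank.

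On the other hand, D-branes are expected to be classified by K-theory [10], or in matrix models by K-homology [11], with charges given by traces of products of commutators [12]. On non-commutative tori with non-rational $\theta$, Rieffel [13] proved that the K-theory class determines a projective module. We know of no corresponding classification of the non-compact backgrounds at finite rank.

Here we give this classification for all finite stacks of parallel flat branes, with an arbitrary $\theta$ on each brane. The charge densities turn out to be the only obstruction to a duality with a smooth bounded gauge field. When they differ, we construct the duality with the slowest possible growth and prove that it is optimal. The exponents $1,\frac13,\frac15,\dots$ then separate the different charges.

The text is arranged as follows. Section 2 describes the backgrounds and states the result. Section 3 constructs the bounded dualities, and Section 4 the unbounded ones. Section 5 proves optimality, and Section 6 concludes.

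## 2 The Model

We consider the action $-\frac1{4g^2}\operatorname{tr}[X_i,X_j]^2$, $i,j=1,\dots,D$, with equations of motion $[X_i,[X_i,X_j]]=0$. Fix an oriented subspace $E\subset\mathbb R^D$ of dimension $p=2m\ge2$, with orthonormal basis $e_\mu$. For a non-degenerate $\theta=\sum_{\mu<\nu}\theta^{\mu\nu}e_\mu\wedge e_\nu$, the *brane* $[\theta]$ is the Schrödinger representation of

$$[P_\mu,P_\nu]=\mathrm iB_{\mu\nu},\qquad B=-\theta^{-1},\tag{2.1}$$

with $P_i=0$ in the directions orthogonal to $E$. Its coordinates are $x^\mu=-\theta^{\mu\nu}P_\nu$. We write $\operatorname{sgn}\theta$ for the sign of $\operatorname{Pf}\theta$. The negative sign corresponds to an antibrane, as in [14].

A *stack* on $E$ is a finite non-empty direct sum $S=[\theta_1]+\dots+[\theta_n]$. It solves the equations of motion. The stack $n[\theta]$ is the U($n$) background of [3]. The *charge* of a stack is

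$$Z(S)=\sum_a\operatorname{sgn}\theta_a\;e^{\theta_a}=Z_0+Z_1+\dots+Z_m,\qquad Z_j\in{\textstyle\bigwedge^{2j}}\mathbb R^p .\tag{2.2}$$

Here $Z_0$ counts branes minus antibranes, and $Z_m$ is $(2\pi)^m$ times the density of states. In general, $Z_j$ is the density of dissolved branes of dimension $p-2j$.

Let $S'$ be a second stack, on a subspace $E'$ of dimension $p'$. A *duality* is a unitary $U:\mathcal H'\to\mathcal H$ between the two Hilbert spaces. As in [3], it maps covariant fields by $\phi'\mapsto U\phi'U^*$, and it maps gauge and Higgs fields by

$$A'_i\mapsto UA'_iU^*+A_i,\qquad A_i=UP'_iU^*-P_i .\tag{2.3}$$

We measure the inhomogeneous term $A$ against $\Lambda=(1+\sum_iP_i^2)^{1/2}$, which plays the role of $|x|$. Let $\mathcal D$ be the domain of $\Lambda$.

We write $A=O(\Lambda^\gamma)$ if the domain of $\Lambda^{\max(1,\gamma)}$ lies in $U\mathcal D'$ and all $A_i\Lambda^{-\gamma}$ extend to bounded operators. We write $A=o(\Lambda^\gamma)$ if these operators are also compact. Since $\Lambda^{-1}$ is compact, $O(\Lambda^\gamma)$ implies $o(\Lambda^{\gamma'})$ for $\gamma'>\gamma$. Cutting off the low eigenvalues of $\Lambda$ shows that $A=o(\Lambda^\gamma)$ implies

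$$\|A_i\psi\|\le\epsilon\|\Lambda^\gamma\psi\|+C_\epsilon\|\psi\|\qquad\text{for every }\epsilon>0.\tag{2.4}$$

Finally, put $V(\kappa)=e^{\mathrm i\kappa\cdot P}$. We call a bounded field $\phi$ *smooth* if $V(\kappa)\phi V(-\kappa)$ is a $C^\infty$ function of $\kappa$ in the operator norm. On $n[\theta]$ this means that the Weyl symbol of $\phi$ is bounded together with all its derivatives [15].

**Theorem.** *For two different stacks $S,S'$ define $\gamma_*$ as follows.*

* *(a) If $E=E'$ and $Z(S)=Z(S')$, then $\gamma_*=0$.*
* *(b) If $E=E'$ and $Z_0(S)=Z_0(S')$, but $Z(S)\ne Z(S')$, then*
$$\gamma_*=\frac1{p+1-2j},$$
*where $j$ is the largest index with $Z_j(S)\neq Z_j(S')$.*
* *(c) In all other cases $\gamma_*=\max(1,p/p')$.*

*There is a duality with $A=O(\Lambda^{\gamma_*})$, and there is none with $A=o(\Lambda^{\gamma_*})$. In case (a) it can be chosen so that $A$ is smooth and the smooth fields, gauge fields and gauge transformations of the two models correspond bijectively.*

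Let us note three consequences.

* **New bounded dualities.** One has
$$[\theta+\xi]+[\theta-\xi]\ \longleftrightarrow\ [\theta+\zeta]+[\theta-\zeta]$$
whenever $\xi\wedge\xi=\zeta\wedge\zeta$ and the four branes have the same sign. For $p=2$ this includes a duality between a U(2) and a U(1)×U(1) model.
* **The backgrounds of [3].** For different backgrounds $n[\theta]$ and $n'[\theta']$ the term $A$ is never bounded. The exponent is $\frac13$ if $E=E'$, $n=n'$ and $\operatorname{Pf}\theta=\operatorname{Pf}\theta'$. Otherwise it is $\max(1,p/p')$.
* **Higher exponents.** For general stacks all the exponents $1,\frac13,\dots,\frac1{p-1}$ occur. Examples are given in Section 4.

## 3 The Hilbert Space Picture

Our maps pass through operators which are not stacks, so we begin with some general rules.

A *configuration* in $\mathbb R^d$ is a set of $d$ symmetric operators $X_\mu$ on a dense domain $\mathcal D$ which is complete in the norm
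$$\|\Lambda\psi\|^2=\|\psi\|^2+\sum_\mu\|X_\mu\psi\|^2 .$$
This quadratic form defines $\Lambda$. For example, a lattice in $\mathbb R^d$ is a configuration, with the coordinates acting by multiplication on its $\ell^2$ space.

We denote direct sums by $+$. The product $X\otimes Y=(X_\mu\otimes1,1\otimes Y_\nu)$ is a configuration in $\mathbb R^{d+d'}$, and $g\in\mathrm{GL}(d)$ acts by taking linear combinations of the operators. On stacks, $Z$ is additive and is multiplicative under $\otimes$. It transforms linearly under $g$, since $\theta\to g^{-T}\theta g^{-1}$ and $\operatorname{sgn}\theta$ is multiplied by the sign of $\det g$.

For $0\le\gamma<1$ we write $X\approx_\gamma X'$ if some unitary satisfies $U\mathcal D'=\mathcal D$ and
$$\Big(\sum_\mu\|(UX'_\mu U^*-X_\mu)\psi\|^2\Big)^{1/2}\le C\|\Lambda^\gamma\psi\| .$$
For $\gamma=0$ we drop the subscript and call $C$ the *cost*. Costs add under composition. Two properties will be used throughout.

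* *i).* The relation $\approx_\gamma$ is an equivalence compatible with finite sums, products and linear maps. Indeed, $\|\Lambda\psi\|$ and $\|\Lambda'U^*\psi\|$ are equivalent norms by the closed graph theorem, and the Heinz inequality gives the same for $\Lambda^\gamma$ and $\Lambda'^\gamma$. For products one uses $\Lambda_X^\gamma\otimes1\le\Lambda^\gamma_{X\otimes Y}$, where the two operators commute.
* *ii).* Suppose that $X^{(i)}\approx X'^{(i)}$ with costs at most $Cr_i^\gamma$, where $\Lambda^{(i)},\Lambda'^{(i)}\ge r_i\ge1$. Then the countable direct sums are related by $\approx_\gamma$. The norms on the summands are uniformly equivalent, so the domains agree, and the estimate follows by summing squares.

### 3.1 Duality in two dimensions

Let $\langle t\rangle$ be the two-dimensional brane with $\theta^{12}=t$. It is realised on $L^2(\mathbb R)$ by $P_1=y/t$, $P_2=-\mathrm i\partial_y$, and its charge is $\operatorname{sgn}t+|t|\,e_1\wedge e_2$. Let $\Gamma_t$ be the lattice $\mathbb Z\times\frac{2\pi}t\mathbb Z$. We claim that for $s,t>0$

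$$\langle\pm s\rangle+\Gamma_t\approx\langle\pm(s+t)\rangle,\qquad\Gamma_s+\Gamma_t\approx\Gamma_{s+t},\qquad\langle s\rangle+\langle-t\rangle\approx\Gamma_{s+t}.\tag{3.1}$$

The proof is a continuum form of Berg's exchange technique [16]. The last relation is akin to the construction of Wilson bases [17].

Take countably many intervals $J_i$ of length at least $\delta>0$, real labels $h_i$, and a permutation $\sigma$ of the indices. On $\bigoplus_iL^2(J_i)$ let $X_1=h_i$ and $X_2=-\mathrm i\partial_y$, with the boundary condition that the end of $J_i$ is glued to the beginning of $J_{\sigma(i)}$.

Let $\tau$ be an involution of the indices with $|h_{\tau(i)}-h_i|\le1$. On the final segments of length $\delta$ of each pair $J_i,J_{\tau(i)}$ apply the $2\times2$ unitary
$$u(y)=\exp\frac{\mathrm i\pi y(1-\tau)}{2\delta},\qquad0\le y\le\delta,$$
where $\tau$ acts by exchanging the two segments. Since $u(0)=1$ and $u(\delta)=\tau$, this maps the domain for the gluing $\sigma$ onto the domain for $\sigma\tau$. It changes $X_1$ by at most $1$ and $X_2$ by at most $\pi/\delta$. So the two gluings are equivalent.

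Now take intervals $J_n$ of length $s$ and $K_n$ of length $t$, both with label $n\in\mathbb Z$. A chain $J_n\to J_{n\pm1}$ is $\langle\pm s\rangle$ up to a bounded change of $X_1$. The loops $K_n\to K_n$ form $\Gamma_t$. The three relations (3.1) come from the following choices.

| $\sigma$ | $\tau$ | $\sigma\tau$ |
|---|---|---|
| $J_n\to J_{n\pm1}$, $K_n\to K_n$ | $J_n\leftrightarrow K_n$ | $J_n\to K_n\to J_{n\pm1}$ |
| $J_n\to J_n$, $K_n\to K_n$ | $J_n\leftrightarrow K_n$ | $J_n\to K_n\to J_n$ |
| $J_n\to J_{n+1}$, $K_n\to K_{n-1}$ | $J_n\leftrightarrow K_{n+1}$ | $J_n\to K_n\to J_n$ |

For all small $\delta$, the relations (3.1) reduce a stack of charge $r+\rho\,e_1\wedge e_2$ to $|r|\langle\pm\delta\rangle+\Gamma_{\rho-|r|\delta}$, where the sign is that of $r$. Hence *two-dimensional stacks of equal charge are equivalent.*

### 3.2 Duality in the presence of spectator branes

We next prove that, in any even dimension,

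$$Z(S)=Z(S')\quad\Longrightarrow\quad S+T\approx S'+T\ \text{ for some stack }T.\tag{3.2}$$

Let $\mathcal K$ be the group of formal differences of stacks modulo $\approx$. Put $\{\theta\}=\operatorname{sgn}\theta\,[\theta]\in\mathcal K$, and $\{\theta\}=0$ for degenerate $\theta$. We have to show that $\sum_an_ae^{\theta_a}=0$, with integer $n_a$ and non-degenerate $\theta_a$, implies $\sum_an_a\{\theta_a\}=0$.

**Relations along lines.** Call a decomposable $\xi=\alpha\wedge\beta$ *regular* at a non-degenerate $\theta$ if $\xi\wedge\theta^{m-1}\ne0$. Completing the square then gives a basis in which $\xi=e_1\wedge e_2$ and $\theta=c\,\xi+\tilde\theta$, with $\tilde\theta$ built from $e_3,\dots,e_p$. Thus $[\theta+t\xi]=g(\langle c+t\rangle\otimes[\tilde\theta])$ with a fixed $g$. Its sign is $\operatorname{sgn}(c+t)$, up to a factor independent of $t$.

The charge of $\operatorname{sgn}t\,\langle t\rangle$ is $1+t\,e_1\wedge e_2$, which is affine in $t$. So Section 3.1 gives

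$$\{\theta\}-\{\theta+s\xi\}-\{\theta+t\xi\}+\{\theta+(s+t)\xi\}=0,\tag{3.3}$$

provided that the four forms are non-degenerate.

**These relations generate all the others.** Consider the group ring of the additive group $\bigwedge^2\mathbb R^p$, with generators $\delta_\theta$ and product $\delta_\theta\delta_{\theta'}=\delta_{\theta+\theta'}$. Let $\mathcal I$ be the ideal generated by $(\delta_{s\xi}-1)(\delta_{t\xi}-1)$ for all decomposable $\xi$. We claim that

$$\sum_an_ae^{\theta_a}=0\quad\Longrightarrow\quad\sum_an_a\delta_{\theta_a}\in\mathcal I .\tag{3.4}$$

Work modulo $\mathcal I$ and put $w(\alpha,\beta)=\delta_{\alpha\wedge\beta}-1$. Then $w(\alpha,t\beta)=w(t\alpha,\beta)$, and this expression is additive in $t$. For $w_1=w(\alpha,\beta)$ and $w_2=w(\alpha,\beta')$ we have
$$w(\alpha,\beta+\beta')=w_1+w_2+w_1w_2 .$$
Doubling $\beta$ and $\beta'$ gives $2(w_1+w_2+w_1w_2)=2w_1+2w_2+4w_1w_2$, so $2w_1w_2=0$. Applying this to $\beta/2$ gives $w_1w_2=0$.

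Thus $w$ is additive in each argument and alternating. Polarising $w(\alpha,\beta)w(\alpha,\beta')=0$ in $\alpha$ shows that
$$w(\alpha_1,\alpha_2)\cdots w(\alpha_{2j-1},\alpha_{2j})$$
is antisymmetric in all its arguments. A real factor can be moved between the first two arguments, and hence between any two. For the same reason the product vanishes if any two arguments coincide.

These products therefore define an additive map $\Phi$ from $\bigwedge^{\rm even}\mathbb R^p$ to the quotient ring, where in degree zero we take only the integers and set $\Phi(1)=1$. If $\theta=\sum_i\xi_i$ with $\xi_i$ decomposable, then
$$\Phi(e^\theta)=\Phi\Big(\prod_i(1+\xi_i)\Big)=\prod_i\delta_{\xi_i}=\delta_\theta .$$
This proves (3.4).

**Avoiding the irregular lines.** Put $F(\eta)=\sum_an_a\{\theta_a+\eta\}$. By (3.4), $F(\eta)$ is a finite sum of expressions of the form (3.3), whose base points are shifted by $\eta$. Their regularity and non-degeneracy conditions fail only on the zero set $\mathcal N$ of a non-zero polynomial in $\eta$. Hence $F=0$ outside $\mathcal N$.

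The decomposable forms regular at all $\theta_a$ are dense among decomposable forms. We can therefore choose a basis $\zeta_i$ of $\bigwedge^2\mathbb R^p$ among them. For small $\eta$ and $t$, (3.3) gives
$$F(\eta)=2F(\eta+t\zeta_i)-F(\eta+2t\zeta_i).$$
Using this once for each $i$ expresses $F(0)$ as an integer combination of the values $F(\sum_ic_it_i\zeta_i)$ with $c_i\in\{1,2\}$. For generic small $t_i$ none of these points lies in $\mathcal N$. So $F(0)=0$, which proves (3.2).

### 3.3 Removing the spectators

Fix $0\le\gamma<1$ and a set $\mathcal J$ of indices. We prove the following cancellation property.

*Suppose that any two stacks whose charges differ only in components $Z_j$, $j\in\mathcal J$, become $\approx_\gamma$-equivalent after a suitable stack is added to both. Then any two such stacks $S,S'$ satisfy $S\approx_\gamma S'$.*

Put $Q=\langle\frac12\rangle+\langle-\frac12\rangle\approx\Gamma_1$. By (3.1), for every integer $N\geq1$,
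$$N^{-1/2}\cdot\langle1\rangle=\langle N\rangle\approx\langle1\rangle+(N-1)Q,$$
where $\lambda\cdot X$ denotes the configuration with all operators multiplied by $\lambda$. Every brane has the form $g(\langle1\rangle^{\otimes m})$. Expanding the products, we obtain

$$N^{-1/2}\cdot S\approx\sum_{i=0}^m(N-1)^iS_i ,\tag{3.5}$$

where the stack $S_i$ collects the terms with $i$ factors $Q$ and does not depend on $N$.

The two sides of (3.5) have the same charge by construction, namely $\sum_jN^jZ_j(S)$. Therefore $Z(S_i)=\sum_j\binom ji Z_j(S)$. The hypothesis then gives one stack $T$, independent of $N$, such that $S_i+T\approx_\gamma S'_i+T$ for all $i$.

Next we find $T$ inside a multiple of $S_m$. The stack $S_m$ is equivalent to a finite sum of lattices. Each brane of $T$ is a summand of some $g((\langle1\rangle+\langle-1\rangle)^{\otimes m})$, which is also equivalent to a lattice. Sending each point of one lattice to a nearest point of another moves points a bounded distance and is boundedly many-to-one. Thus, for some $M$, the stack $T$ is a direct summand of both $MS_m$ and $MS'_m$, up to $\approx$. It follows that in the presence of either $MS_m$ or $MS_m'$ we may replace any $S_i$ by $S'_i$.

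Choose $N$ with $(N-1)^m>2M$. In (3.5), first replace the copies of $S_i$ with $i<m$, one at a time. Then replace the copies of $S_m$, one at a time. At each of the latter steps at least $M$ of the other copies are of the same kind, primed or unprimed, so the replacement is allowed. After finitely many steps we get $N^{-1/2}\cdot S\approx_\gamma N^{-1/2}\cdot S'$, and hence $S\approx_\gamma S'$.

Taking $\mathcal J$ empty and using (3.2), we conclude that

$$Z(S)=Z(S')\quad\Longrightarrow\quad S\approx S'.\tag{3.6}$$

### 3.4 Smoothness of the map

Let $U$ realise (3.6). For a bounded $T:\mathcal H'\to\mathcal H$ put $\alpha_\kappa(T)=V(\kappa)TV'(-\kappa)$, and call $T$ smooth if this is $C^\infty$ in norm. Products and adjoints of smooth operators are smooth.

On the block of $T$ which connects two given branes,
$$\alpha_\kappa\alpha_{\kappa'}=e^{\mathrm ic(\kappa,\kappa')}\alpha_{\kappa+\kappa'},$$
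with $c$ bilinear. Hence the derivatives of $\alpha_\kappa(T)$ at $\kappa=0$ are smooth if $T$ is. Also, $T=\int\varphi(\kappa)\alpha_\kappa(U)\,\mathrm d\kappa$ is smooth for every test function $\varphi$.

Since $A$ is bounded, $\|\alpha_\kappa(U)-U\|\le C|\kappa|$. So $T$ is invertible when $\varphi\ge0$ has unit integral and small support around the origin. Then $\tilde U=T(T^*T)^{-1/2}$ is a smooth unitary.

Differentiating $V(\kappa)\tilde U=\alpha_\kappa(\tilde U)V'(\kappa)$ and the corresponding identity for $\tilde U^*$ shows that $\tilde U\mathcal D'=\mathcal D$ and that $P_\mu\tilde U-\tilde UP'_\mu$ is smooth. Therefore $\tilde UP'_\mu\tilde U^*-P_\mu$ is smooth, and conjugation by $\tilde U$ is a bijection of smooth fields. This completes the construction in case (a).

## 4 Unbounded Seiberg–Witten Maps

### 4.1 Maps of fractional growth

Fix $1\le k\le m-1$ and put $\gamma=1/(2k+1)$. We first show that an array of $2k$-dimensional branes can be reversed with growth $\Lambda^\gamma$. The charge is passed from cell to cell towards infinity, in the manner of the Ponzi schemes of [18].

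In $\mathbb R^{2k}$ consider the branes $\langle\pm1\rangle\otimes\dots\otimes\langle\pm1\rangle$. Let $G^+$ be the sum of those with an even number of minus signs, and $G^-$ the sum of the others. Put $G^\pm_n=3^n\cdot G^\pm$ and $q=9^k$. Then
$$Z(G^\pm_n)=2^{k-1}\big(\pm1+q^{-n}e_1\wedge\dots\wedge e_{2k}\big).$$
By (3.6) for $n=0$, and by rescaling,

$$G_n^\pm\approx\tfrac{q+1}2\,G^\pm_{n+1}+\tfrac{q-1}2\,G^\mp_{n+1}\qquad\text{with cost }C3^n.\tag{4.1}$$

Any finite sum of $G^\pm_l$ with $0\le l\le n$ can be refined by (4.1) to a sum of copies of $G_n^+$ and $G_n^-$. The total cost is at most $C3^n$, whatever the number of summands, and the two final multiplicities are fixed by the charge. Hence *two such sums of equal charge are equivalent with cost $2C3^n$.*

Now place a copy of $G^\pm$ at each point $z=0,1,2,\dots$ of one more coordinate. Divide these points into consecutive cells of lengths
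$$L_i=\lceil i^{1/(2k)}\rceil,\qquad i\ge1,$$
and put $z_0=0$, $z_i=L_1+\dots+L_i$. Let $n_i$ be the least integer with $3^{n_i}\ge6L_i$. Then

$$n_i-n_{i-1}\in\{0,1\},\qquad z_i\le iL_i,\qquad3^{n_i}<18L_i\le C(1+z_{i-1})^\gamma.\tag{4.2}$$

Move all copies in the $i$-th cell to its first point $z_{i-1}$, at cost $L_i$. Their sum is $L_iG^\pm$, and we claim that

$$L_iG^\pm\approx z_i\,G^\pm_{n_i}+z_{i-1}\,G^\mp_{n_{i-1}}+r_i\,(G^+_{n_i}+G^-_{n_i})\tag{4.3}$$

with cost $CL_i$. For $i=1$ the middle term is absent. The charges in (4.3) agree if
$$2r_i=L_iq^{n_i}-z_i-z_{i-1}q^{n_i-n_{i-1}} .$$
The right-hand side is even, because $q$ is odd and $L_i=z_i-z_{i-1}$. It is non-negative, because $q^{n_i}\ge6^{2k}i\ge(1+q)i$ and $z_i\le iL_i$. So (4.3) follows from the statement after (4.1).

After (4.3), the two arrays consist of the same blocks. The terms with $r_i$ are in the same places. Each block $z_iG^\pm_{n_i}$ sits at $z_{i-1}$ in one array and at $z_i$ in the other, and moving it costs $L_i$.

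Every step above has cost at most $CL_i$ on summands where $z\ge z_{i-1}$. By (4.2) and rule *ii)*, the two arrays are $\approx_\gamma$-equivalent. The negative half-line is treated by reflection, and therefore
$$G^+\otimes\mathbb Z\approx_\gamma G^-\otimes\mathbb Z .$$
Put $j=m-k$ and multiply by the lattice $2\pi\mathbb Z\otimes\Gamma_1^{\otimes(j-1)}$. Since $\Gamma_1\approx Q$, this gives an equivalence of stacks,

$$G^+\otimes Q^{\otimes j}\approx_\gamma G^-\otimes Q^{\otimes j}.\tag{4.4}$$

Their charges differ by $2^ke_{2k+1}\wedge\dots\wedge e_p$, a non-zero decomposable element of degree $2j$. These are the examples promised in Section 2.

We now pass to arbitrary stacks. The differences $Z(S_1)-Z(S_2)$, taken over all pairs $S_1\approx_\gamma S_2$, form an additive group invariant under linear maps. The maps of positive determinant act transitively on non-zero decomposable elements of degree $2j<p$. By (4.4), the group therefore contains $\bigwedge^{2j}\mathbb R^p$. It also contains $\bigwedge^{2j'}\mathbb R^p$ for $1\le j'<j$, since the corresponding exponents are smaller.

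Suppose that the charges of $S$ and $S'$ differ only in $Z_1,\dots,Z_j$. Choose $S_1\approx_\gamma S_2$ with the same difference of charges. By (3.6),
$$S+S_2\approx S'+S_1\approx_\gamma S'+S_2 .$$
Section 3.3 removes the spectator and gives $S\approx_\gamma S'$. As $2k+1=p+1-2j$, this is the required map in case (b) for $j<m$.

### 4.2 Maps changing the density, the rank or the dimension

For the remaining cases the identification of oscillator bases used in [3, 4] is enough, provided that the bases are ordered by energy.

The operator $\Lambda^2$ is a finite direct sum of $m$-dimensional oscillator Hamiltonians. The ordered eigenvalues of $\Lambda$ and $\Lambda'$ therefore satisfy
$$\lambda_n\asymp n^{1/p},\qquad\lambda'_n\asymp n^{1/p'} .$$
Let $U$ send the $n$-th eigenvector of $\Lambda'$ to the $n$-th eigenvector of $\Lambda$. Then
$$\|UP'_iU^*\psi\|\le\|\Lambda'U^*\psi\|\le C\|\Lambda^{p/p'}\psi\|,$$
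so $A=O(\Lambda^{\max(1,p/p')})$. This covers case (c), and case (b) with $j=m$.

## 5 Optimality

In this section we use $U$ to identify the two Hilbert spaces, so that $P'=P+A$. No regularity of $A$ is assumed beyond its growth.

### 5.1 Dimension and rank

If $p>p'$ and $A=o(\Lambda^{p/p'})$, then (2.4) and the min–max principle give $\lambda'_n\le\epsilon\lambda_n^{p/p'}+C_\epsilon$ for every $\epsilon>0$. This contradicts the eigenvalue asymptotics.

In all other cases $\gamma_*\le1$, so we assume from now on that $A=o(\Lambda)$.

Let $c_i$ be Hermitian Clifford generators. The square of the Dirac operator $\sum_ic_iP_i$ is $\Lambda^2$ plus a bounded operator. Hence the Dirac operator is self-adjoint on spinors with components in $\mathcal D$. By (2.4) and the Kato–Rellich theorem, $\sum_ic_i(P_i+A_i)$ is self-adjoint on the same domain. It is a restriction of the self-adjoint operator $\sum_ic_iP'_i$, so the two coincide. Consequently

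$$\mathcal D'=\mathcal D,\qquad\|\Lambda'\psi\|\asymp\|\Lambda\psi\|.\tag{5.1}$$

By min–max, $\lambda_n\asymp\lambda'_n$, and thus $p=p'$.

If $E\ne E'$, choose $v$ orthogonal to $E'$ but not to $E$. Then $v\cdot A=-v\cdot P$. On translates $V(t\kappa)\psi$ of a vector in one brane, with a suitable $\kappa$, both $v\cdot P$ and $\Lambda$ grow linearly in $t$. This contradicts (2.4). Hence $E=E'$, and we may work in $\mathbb R^p$.

The chiral part of $\sum_\mu c_\mu P_\mu$ is a Fredholm operator on $\mathcal D$, and $A$ is a compact perturbation of it. For $\langle1\rangle^{\otimes m}$ the Dirac operator has a single zero mode, the oscillator ground state times one spinor. For $g(\langle1\rangle^{\otimes m})$ the index depends only on the sign of $\det g$, by continuity, and a reflection reverses it. So the index of a stack is $Z_0$, up to a universal sign, and $Z_0(S)=Z_0(S')$. This is the index of [5] in arbitrary dimension, and it settles case (c).

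### 5.2 The lower-dimensional charges

We now prove that, for $0\le k\le m-1$,

$$A=o(\Lambda^{1/(2k+1)})\quad\Longrightarrow\quad Z_{m-k}(S)=Z_{m-k}(S').\tag{5.2}$$

This settles case (b). The idea is to compare the Chern–Simons forms of the two backgrounds in a region of large size $R$.

For a Schwartz function $f(y)=\int\hat f(\kappa)e^{\mathrm i\kappa\cdot y}\mathrm d\kappa$ put
$$W(f)=\int\hat f(\kappa)V(\kappa/R)\,\mathrm d\kappa,$$
and define $W'(f)$ in the same way from $P'$. On each brane the Weyl calculus gives $W(f)W(h)=W(f*h)$, with

$$f*h=fh+\frac{\mathrm i}{2R^2}B_{\mu\nu}\partial_\mu f\,\partial_\nu h+O(R^{-4}),\qquad\operatorname{tr}W(f)=\frac{|\operatorname{Pf}\theta|\,R^p}{(2\pi)^m}\int f .\tag{5.3}$$

The remainder is estimated in the Schwartz topology.

We use the norm $\|T\|_R=\|T\|+R^{-m}\|T\|_2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. It is submultiplicative, and $|\operatorname{tr}T_1T_2|\le R^p\|T_1\|_R\|T_2\|_R$. From (5.3), and from the identity
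$$P_\mu W(f)=R\,W\big(y_\mu f+\tfrac{\mathrm i}{2R^2}B_{\mu\nu}\partial_\nu f\big)$$
on each brane, we obtain

$$\|W(f)\|_R\le C,\qquad\|\Lambda W(f)\|_R\le CR,\qquad\|[W(f),W(h)]\|_R\le CR^{-2}.\tag{5.4}$$

The constants are uniform on bounded sets of Schwartz functions. By (5.1), the same bounds hold for $W'$.

**Comparison of the two calculi.** Put $\gamma=1/(2k+1)$. From (2.4) and $\Lambda^\gamma\le R^\gamma(1+\Lambda/R)$ we get
$$\|A_\mu\psi\|\le L\big(\|\psi\|+R^{-1}\|\Lambda\psi\|\big),\qquad L=L(R)=o(R^\gamma).$$
On $\mathcal D$ we have Duhamel's formula

$$V'(\kappa)-V(\kappa)=\mathrm i\int_0^1V'(t\kappa)\,(\kappa\cdot A)\,V((1-t)\kappa)\,\mathrm dt ,\tag{5.5}$$

and also $\|\Lambda V(\kappa)\psi\|\le\|\Lambda\psi\|+C|\kappa|\,\|\psi\|$. Integrating against $\hat f$ gives

$$\|(W'(f)-W(f))\psi\|\le\frac{C_fL}R\big(\|\psi\|+R^{-1}\|\Lambda\psi\|\big).\tag{5.6}$$

Take real test functions $\chi,h_0,\dots,h_{2k}$, and put $Y_i=W(\chi)W(h_i)$, $Y'_i=W'(\chi)W'(h_i)$. Their difference is
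$$a_i=Y'_i-Y_i=W'(\chi)\big(W'(h_i)-W(h_i)\big)+\big(W'(\chi)-W(\chi)\big)W(h_i).$$
Apply (5.6) and (5.4) to the second term and to the adjoint of the first. The result is

$$\|a_i\|_R\le CL/R .\tag{5.7}$$

We choose $\int h_0=1$, and $\chi=1$ near the support of $h_0$.

**The case $k=0$.** By (5.3),
$$R^{-p}\|Y_0\|_2^2\to(2\pi)^{-m}\sum_a|\operatorname{Pf}\theta_a|\int h_0^2 .$$
By (5.7) the limit is the same for $Y'_0$. This proves (5.2) for $k=0$.

**The case $k\ge1$.** Put $Y=\sum_iY_i\eta_i$ with anticommuting $\eta_0,\dots,\eta_{2k}$, and define $Y'$ and $a$ in the same way. The coefficients of $Y^2$ and $Y'^2$ are commutators, so their norms $\|\cdot\|_R$ are $O(R^{-2})$.

Differentiating $\operatorname{tr}(Y+ta)^{2k+1}$ in $t$ gives the transgression formula
$$\operatorname{tr}Y'^{\,2k+1}-\operatorname{tr}Y^{2k+1}=(2k+1)\int_0^1\operatorname{tr}\Big[a\big((1-t)Y^2+tY'^2-t(1-t)a^2\big)^k\Big]\mathrm dt .$$
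By (5.7), its right-hand side is bounded by

$$CR^p\,\frac LR\Big(\frac{1+L^2}{R^2}\Big)^k=CR^{p-2k}\,\frac{L(1+L^2)^k}R=o(R^{p-2k}).\tag{5.8}$$

To evaluate the left-hand side, fix a set $I=\{\mu_1<\dots<\mu_{2k}\}$. For $i\geq1$ take $h_i=y_{\mu_i}$ near the support of $h_0$. By cyclicity of the trace, the coefficient of $\eta_0\cdots\eta_{2k}$ in $\operatorname{tr}Y^{2k+1}$ is
$$\frac{2k+1}{2^k}\sum_{\sigma\in S_{2k}}\operatorname{sgn}\sigma\,\operatorname{tr}\,Y_0[Y_{\sigma(1)},Y_{\sigma(2)}]\cdots[Y_{\sigma(2k-1)},Y_{\sigma(2k)}].$$
By (5.3) this equals
$$\frac{(2k+1)\,k!\,\mathrm i^k}{(2\pi)^m}\,R^{p-2k}\Big(\sum_a|\operatorname{Pf}\theta_a|\operatorname{Pf}(B_a)_I+O(R^{-2})\Big).$$

Jacobi's identity for Pfaffian minors gives
$$|\operatorname{Pf}\theta|\operatorname{Pf}B_I=\pm\operatorname{sgn}\theta\,\operatorname{Pf}\theta_{I^c},$$
with a sign independent of $\theta$. The sum over $a$ is therefore, up to this sign, the $I^c$ component of $Z_{m-k}(S)$. By (5.8) it is the same for $S'$. Since $I$ is arbitrary, (5.2) follows.

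### 5.3 Decaying gauge fields

It remains to exclude a compact $A$ in case (a). If $A$ is compact, then so is $V'(\kappa)-V(\kappa)$, by (5.5).

The operator $V(\kappa)V(\kappa')V(-\kappa)V(-\kappa')$ acts on each brane as the phase $e^{-\mathrm iB_{\mu\nu}\kappa_\mu\kappa'_\nu}$. Choose $\kappa,\kappa'$ so that different parameters $\theta$ in the two stacks give different phases. The projector $\Pi_\theta$ onto the branes of $S$ with a given $\theta$ is a polynomial in this operator. The projector $\Pi'_\theta$ is the same polynomial in the primed operator. Hence $\Pi_\theta-\Pi'_\theta$ is compact.

Approximating this difference by finite rank operators and using (5.4), we get $\|(\Pi_\theta-\Pi'_\theta)Y_0\|_2=o(R^m)$. Together with (5.7), this shows that $R^{-m}\|\Pi_\theta Y_0\|_2$ and $R^{-m}\|\Pi'_\theta Y'_0\|_2$ have the same limit. By (5.3), each $\theta$ then has the same multiplicity in both stacks. So $S=S'$, contrary to assumption, and the theorem is proved.

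## 6 Conclusion

We have found the optimal growth of the gauge field in the duality of [3] for every pair of finite stacks of parallel flat branes.

The result can be read as a list of the sectors of the matrix model which contain such stacks. Suppose that gauge fields may grow like $|x|^\gamma$, with $0\le\gamma<1$. Then two stacks define the same sector exactly when they have the same world-volume, the same $Z_0$, and the same density of $2k$-dimensional branes for every $k<m$ with $(2k+1)\gamma<1$. For bounded fields the whole Chern character (2.2) is a complete invariant, and no brane–antibrane pairs need to be added to realise the duality. As $\gamma$ increases, the densities of dissolved branes lose their meaning one after another, starting with the highest dimension.

All these statements concern the classical map. A bounded gauge field need not have finite action relative to the background, so they do not imply tunnelling between the stacks. Whether the smooth dualities of Section 3 survive renormalisation is left open.
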